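\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\FHilb}{FHilb}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{ch}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
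\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Ovir}{\CO^{\mathrm{vir}}}

\title{Vanishing theorems for generalized $q,t$-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized $q,t$-Catalan number of an integer sequence is the equivariant Euler characteristic of a line bundle on the derived flag Hilbert scheme of points in the plane. We prove that this line bundle has no cohomology in positive degrees whenever the sequence is nonnegative and weakly decreasing, or more generally is cut out by a convex curve. The length of the sequence is arbitrary.

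We also determine how far the cohomology extends into negative degrees. The bound is the excess dimension of a nested punctual Hilbert scheme, and it is attained. When the excess is zero, the polynomial is a sum of symmetric chains. This proves Negu\c{t}'s positivity conjecture for new families of sequences of every length. The proof lifts a Cauchy identity to exotic sheaves on the Springer resolution.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $q,t$-Catalan numbers of Garsia and Haiman~\cite{GH} belong to a large family of polynomials shared by algebraic combinatorics, the geometry of Hilbert schemes and link homology~\cite{GN,GNR,OR}. For a sequence $a=(a_1,\ldots,a_n)$ of nonnegative integers, Gorsky, Hawkes, Schilling and Rainbolt~\cite{GHSR} studied the \defn{generalized $q,t$-Catalan number}
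\begin{equation}
\label{eq:f}
	f(a)=[z^0]\; z^a\prod_{i}\frac{1}{1-z_i^{-1}}\prod_{i<j}\frac{1-z_i/z_j}{(1-qz_i/z_j)(1-tz_i/z_j)}\prod_{i+1<j}(1-qtz_i/z_j).
\end{equation}
Here the denominators are expanded as geometric series in $z_i^{-1}$, $q$ and $t$. The result is a polynomial in $q$ and $t$ which does not depend on $a_1$. The classical and rational $q,t$-Catalan numbers are special cases. Put $\lambda_i=a_{i+1}+\cdots+a_n$ and $\lambda(a)=(\lambda_1,\ldots,\lambda_{n-1})$. By~\cite[Proposition 1.1]{GHSR},
\begin{equation}
\label{eq:t=1}
	f(a)\big|_{t=1}=\sum_{\mu\subseteq\lambda(a)}q^{|\lambda(a)|-|\mu|}.
\end{equation}
The following conjecture is recorded in~\cite{GHSR} and proved there for $n\leqslant 4$.

\begin{conjecture}[Negu\c{t}]
\label{conj:negut}
The coefficients of $f(a)$ are nonnegative if $a_1\geqslant\cdots\geqslant a_n\geqslant 0$.
\end{conjecture}

Behind the conjecture stands a question in geometry. The punctual flag Hilbert scheme $\FHilb^n(\CC^2,0)$ is the zero locus of a section of a vector bundle on a smooth projective variety. The Koszul complex $\Ovir$ of this section lives in nonpositive degrees. For the tautological line bundles $\CL_1,\ldots,\CL_n$, we set
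\[
	\HH^i(a)=H^i\big(\Ovir\otimes\CL_1^{a_1}\cdots\CL_n^{a_n}\big),\qquad\text{so that}\qquad f(a)=\sum_i(-1)^i\ch\HH^i(a).
\]
These groups are the proposed model for the Khovanov--Rozansky homology of Coxeter knots. One expects their higher cohomology to vanish when $a$ is sufficiently positive; see~\cite[Section 1.4]{GNR} and~\cite[Conjecture 6.4.2]{OR}. In~\cite[Section 2.2]{GHSR} this is checked for $n\leqslant3$ and left open for $n\geqslant 4$, where the scheme becomes singular and reducible.

We settle the question for all $n$. Call $a$ \defn{convex} if there is a convex function $g$ with $\lambda_i=\lfloor g(i)\rfloor$ for $1\leqslant i\leqslant n$. Weakly decreasing sequences are convex, and so are those giving the rational $q,t$-Catalan numbers. This is the class of shapes considered in~\cite[Conjecture 7.1.1]{BHMPS} and~\cite{GL}.

\begin{theorem}
\label{thm:intro vanishing}
If $a$ is a convex sequence of nonnegative integers, then $\HH^i(a)=0$ for all $i>0$.
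\end{theorem}

Since $\Ovir$ is a complex, there may also be cohomology in negative degrees. For $\bn=(n_1<\cdots<n_r=n)$, let $Z_\bn$ be the \defn{nested punctual Hilbert scheme} of chains of ideals $I_{n_1}\supset\cdots\supset I_{n_r}$ in $\CC[x,y]$ that are supported at the origin and have colengths $n_1,\ldots,n_r$. Its \defn{excess} is
\[
	e(\bn)=\dim Z_\bn-(n-1).
\]
The \defn{blocks} of $\bn$ are the sets $\{n_{j-1}+1,\ldots,n_j\}$, where $n_0=0$.

\begin{theorem}
\label{thm:intro range}
Let $a_1\geqslant\cdots\geqslant a_n\geqslant0$ be constant on each block of $\bn$. Then $\HH^i(a)=0$ unless $-e(\bn)\leqslant i\leqslant 0$. Moreover $\HH^{-e(\bn)}(a)\neq0$ for some such $a$.
\end{theorem}

Thus the cohomology is concentrated in degree zero on an entire face of the cone of weakly decreasing sequences if and only if the corresponding nested Hilbert scheme has dimension $n-1$. On such a face $f(a)$ is the character of a representation of $GL_2$, and hence a sum of \defn{symmetric chains} $[k,\ell]_{q,t}=q^\ell t^k+q^{\ell-1}t^{k+1}+\cdots+q^kt^\ell$.

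\begin{corollary}
\label{cor:intro}
Let $a_1\geqslant\cdots\geqslant a_n\geqslant0$. The polynomial $f(a)$ is a sum of symmetric chains, so that Conjecture~\ref{conj:negut} holds for $a$, in each of the following cases:
\begin{enumerate}
\item $a=(m,\ldots,m,b,c)$, with $n$ arbitrary;
\item $a$ consists of two constant runs, one of which has length at most $5$;
\item $n\leqslant5$.
\end{enumerate}
\end{corollary}

See Section~\ref{sec:statements} for stronger statements. There the constant runs may be replaced by runs of any slope, and the line bundle may be twisted by tautological vector bundles.

\begin{remark}
We do not prove Conjecture~\ref{conj:negut} in general, and cohomology vanishing cannot prove it. Indeed, Theorem~\ref{thm:intro range} produces cohomology in negative degrees for every $n\geqslant7$; see Example~\ref{ex:seven}. Also, unlike the chains of~\cite{GHSR} for $n=4$, ours are not given by an explicit rule.
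\end{remark}

\begin{remark}
The closest earlier results concern straight lines or small $n$. Haiman~\cite{Ha} proved vanishing on the punctual Hilbert scheme itself, which governs constant sequences. Ma~\cite{Ma} treated the sheaves of torus knots using Hodge modules. Positivity under any line is a theorem of Blasiak, Haiman, Morse, Pun and Seelinger~\cite{BHMPS}, and the corresponding knot homology is computed in~\cite{CGHM}. Turner~\cite{Tu1,Tu2} computed the homology of related links on three and four strands.
\end{remark}

Our proof follows the plan of~\cite{BHMPS}, which rests on a Cauchy identity for nonsymmetric Hall--Littlewood polynomials. We replace the polynomials by Bezrukavnikov's exotic standard and costandard objects~\cite{Be,MR}, and the identity by a filtration of a Koszul complex. (A Cauchy identity is categorified in a different setting in~\cite{FKMO}.) Convexity then says that a certain affine braid is conjugate to a positive one. The principle that positive affine braids act by right exact functors comes from Bezrukavnikov and Mirkovi\'c~\cite{BMi}; we prove the version that we need. The main external input for the two theorems is the affine braid group action of~\cite{Ri,BR}.

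Two questions remain:
\begin{itemize}
\item Is convexity also necessary for the vanishing in Theorem~\ref{thm:vanishing} below?
\item Does the filtration of Proposition~\ref{prop:filtration}, whose steps are related to subdiagrams of $\lambda(a)$, lead to explicit symmetric chains?
\end{itemize}

In Section~\ref{sec:geometry} we describe the flag Hilbert scheme and express $\HH^\bullet(a)$ as the cohomology of a Borel subgroup. Section~\ref{sec:statements} contains the general statements, examples, and the deduction of Corollary~\ref{cor:intro}. The two theorems are proved in Section~\ref{sec:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The geometric side}
\label{sec:geometry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The formula}

Let $V=\CC^n$ with standard basis $e_1,\ldots,e_n$, and let $F_k$ be the span of $e_{k+1},\ldots,e_n$. The stabilizer $B=B_n$ of this flag consists of the invertible lower triangular matrices. Let $\fn=\fn_n$ be the space of strictly lower triangular matrices. We write $z_k$ for the character of $B$ on $F_{k-1}/F_k$ and identify weights $z^\nu$ with vectors $\nu\in\ZZ^n$. The weights of $\fn^*$ are the \defn{positive roots} $e_i-e_j$ with $i<j$. A weight is \defn{dominant} if it is weakly decreasing.

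For a complex $N$ of rational $B$-modules, $R\Gamma(B,N)$ is computed by the torus invariants in the Chevalley--Eilenberg complex $\Lambda^\bullet\fn^*\otimes N$. The commutator of $X,Y\in\fn$ lies in $[\fn,\fn]$, the span of the entries $(i,j)$ with $i-j\geqslant2$. Let
\[
	K=\CC[\fn\times\fn\times V]\otimes\Lambda^\bullet[\fn,\fn]^*
\]
be the Koszul complex of the equation $[X,Y]=0$ on triples $(X,Y,v)$, with $\Lambda^j$ in degree $-j$. The group $GL_2$ acts on it by linear changes of $(X,Y)$, and by the determinant on the equations. Let $q$ and $t$ record the degrees in $X$ and $Y$. Listing the weights of all generators shows that the Euler characteristic of $R\Gamma(B,K\otimes z^a)$ is exactly~\eqref{eq:f}. The equivalence of~\eqref{eq:f} with the sums over tableaux and over Tesler matrices is shown in~\cite[Section 2.3]{GHSR}.

\subsection{Flag Hilbert schemes}

Let $\mathfrak{M}_n=[(\fn\times\fn\times V)/B]$. Let $M_n\subset\mathfrak{M}_n$ be the open set of \defn{cyclic} triples, for which the words in $X,Y$ applied to $v$ span $V$. The $B$-modules $V/F_k$ and $z^\nu$ define bundles $\CV_k$ and $\CL^\nu=\prod\CL_k^{\nu_k}$. A representation $W$ of $GL_n$ defines a bundle $\mathcal{W}$. The vector $v$ trivializes $\CL_1$ on $M_n$.

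Deleting the last row gives a map $\phi\colon\mathfrak{M}_n\to\mathfrak{M}_{n-1}$. The last rows of $X,Y,v$ form a vector $(x,y,c)$ in $(\CV_{n-1}^{\oplus2}\oplus\CO)^*\otimes\CL_n$. The unipotent last row $u\in\CV_{n-1}^*\otimes\CL_n$ of $B$ translates it by $(uX,uY,uv)$. This translation is transposed to
\begin{equation}
\label{eq:two term}
	\CV_{n-1}^{\oplus2}\oplus\CO\xrightarrow{\ (X,Y,v)\ }\CV_{n-1}.
\end{equation}
On $M_{n-1}$ the map~\eqref{eq:two term} is surjective, and its kernel $\mathcal{S}$ has rank $n$. Hence $\phi^{-1}(M_{n-1})=[\mathcal{S}^*/\mathbb{G}_m]$, and $M_n$ is the complement of the zero section. So $M_n$ is a $\mathbb{P}^{n-1}$-bundle over $M_{n-1}$ with $\CO(1)=\CL_n$. In particular it is a smooth projective variety of dimension $\binom n2$.

The zero locus of $[X,Y]$ in $M_n$ is $\FHilb^n(\CC^2,0)$, the ideal $I_k$ being the annihilator of $V/F_k$. The complex $K$ restricts to the \defn{virtual structure sheaf} $\Ovir$ on $M_n$, as in~\cite{GNR,OR}. We put
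\[
	\HH^i(a;W)=H^i(M_n,\Ovir\otimes\CL^a\otimes\mathcal{W}).
\]
This does not depend on $a_1$, and it equals $\HH^i(a)$ when $W$ is trivial.

\subsection{Removing the cyclicity condition}

\begin{proposition}
\label{prop:comparison}
If all $a_i\geqslant0$ and $W$ is a polynomial representation, then
\[
	\HH^i(a;W)=H^i(B,K\otimes z^a\otimes W).
\]
\end{proposition}

\begin{proof}
The terms of $\Ovir\otimes\CL^a\otimes\mathcal{W}$ are filtered by line bundles $\CL^\nu$ with $\nu_k\geqslant-\max(k-2,0)$. So it suffices to show that
\[
	R\Gamma(\mathfrak{M}_n,\CL^\nu)\longrightarrow R\Gamma(M_n,\CL^\nu)
\]
is an isomorphism whenever $\nu_k>-k$ for all $k$. We use induction on $n$, the case $n=0$ being trivial.

The complex $R\phi_*\CL_n^d$ is zero for $d<0$. For $d\geqslant 0$ it is the Chevalley--Eilenberg complex with terms $\Sym^{d-j}(\CV_{n-1}^{\oplus2}\oplus\CO)\otimes\Lambda^j\CV_{n-1}$, whose weights have nonnegative entries. Thus $R\phi_*\CL^\nu$ is built from line bundles to which the induction hypothesis applies, and we may replace $\mathfrak{M}_n$ by $\phi^{-1}(M_{n-1})$. For $d>-n$, the direct images of $\CL_n^d$ from $[\mathcal{S}^*/\mathbb{G}_m]$ and from the projective bundle $M_n$ are both $\Sym^d\mathcal{S}$, read as zero for $d<0$.
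\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing and positivity}
\label{sec:statements}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $n\geqslant2$, and $W$ denotes a finite-dimensional polynomial representation of $GL_n$ unless stated otherwise.

\subsection{Convex sequences}

Recall that $\lambda_i=a_{i+1}+\cdots+a_n$, so that $\lambda_n=0$. Our main result is the following.

\begin{theorem}
\label{thm:vanishing}
If $a$ is a convex sequence of nonnegative integers, then $\HH^i(a;W)=0$ for all $i>0$.
\end{theorem}

The proof is given in Section~\ref{sec:proof vanishing}.

\begin{example}
A sequence is convex exactly when each point $(i,\lambda_i)$ lies strictly below all chords from $(j,\lambda_j+1)$ to $(k,\lambda_k+1)$ with $1\leqslant j<i<k\leqslant n$. For $n=3$ this says $a_2+1\geqslant a_3$. By~\cite[Section 2.2]{GHSR},
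\[
	\HH^\bullet(a)=H^\bullet\big(\mathbb{P}^1,\CO(a_2+2a_3)\oplus\CO(a_2+2a_3-3)\oplus\cdots\oplus\CO(a_2-a_3)\big),
\]
so in this case convexity is also necessary for vanishing. For $n=4$ convexity says $a_2+1\geqslant a_3$ and $a_2+1,a_3+1\geqslant a_4$. These are the hypotheses of the main theorem of~\cite{GHSR}.
\end{example}

\subsection{Negative degrees}

We say that $a$ is \defn{linear on the blocks} of $\bn$ if there are affine functions $\ell_1,\ldots,\ell_r$ such that
\[
	\lambda_i=\lfloor\ell_j(i)\rfloor\qquad\text{for }\max(n_{j-1},1)\leqslant i\leqslant n_j.
\]
This holds if $a$ is constant on the blocks. A block of size one imposes no condition. Define $h\in\NN^n$ by $h_i=\#\{j\mid n_j\geqslant i\}$. It is weakly decreasing and constant on the blocks.

\begin{theorem}
\label{thm:range}
If $a\in\ZZ^n$ is linear on the blocks of $\bn$, then $\HH^i(a;W)=0$ for all $i<-e(\bn)$. Moreover, $\HH^{-e(\bn)}(Nh)\neq0$ for all sufficiently large $N$.
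\end{theorem}

The proof is given in Section~\ref{sec:proof range}. Theorems~\ref{thm:intro vanishing} and~\ref{thm:intro range} are special cases of Theorems~\ref{thm:vanishing} and~\ref{thm:range}.

\begin{example}
\label{ex:seven}
It is known that flag Hilbert schemes can have excess dimension~\cite{GNR}. For instance, let $\fm=(x,y)$ and consider full flags of length $7$ with $I_3=\fm^2$ and $I_6=\fm^3$. They form the product of $\mathbb{P}^1$, the variety of flags in $\CC^3$, and $\mathbb{P}^3$, which has dimension $7$. Each further step of the flag adds at least one dimension. Hence $e(1,2,\ldots,n)\geqslant1$ for all $n\geqslant7$.
\end{example}

\subsection{Symmetric chains}

\begin{corollary}
\label{cor:chains}
Suppose that $e(\bn)=0$. Let $a$ be a convex sequence of nonnegative integers that is linear on the blocks of $\bn$. Then $\HH^i(a;W)=0$ for $i\neq0$, and:
\begin{enumerate}
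\item $f(a)$ is a sum of symmetric chains;
\item $f(a)=\sum_{\mu\subseteq\lambda(a)}q^{|\lambda(a)|-|\mu|}\,t^{\mathsf{stat}(\mu)}$ for some statistic $\mathsf{stat}$;
\item the coefficients of $f(a)|_{t=q^{-1}}$ in even degrees are unimodal, as are those in odd degrees.
\end{enumerate}
\end{corollary}

\begin{proof}
The vanishing follows from Theorems~\ref{thm:vanishing} and~\ref{thm:range}. By Proposition~\ref{prop:comparison}, the polynomial $f(a)$ is then the character of the $GL_2$-module $\HH^0(a)$. Its irreducible summands have characters $[k,\ell]_{q,t}$, which gives (1) and (3). Call $|\lambda(a)|-|\mu|$ the area of $\mu$. By~\eqref{eq:t=1}, we can distribute the subdiagrams among the chains so that $[k,\ell]_{q,t}$ receives one of each area $k,\ldots,\ell$. Let $\mathsf{stat}(\mu)$ be $k+\ell$ minus the area of $\mu$.
\end{proof}

To find cases with $e(\bn)=0$ we use a standard orbit count; compare~\cite{BE,BB}. Let $P$ be the stabilizer in $GL_n$ of the subspaces $F_{n_j}$, and let $\mathfrak{p}$ be its Lie algebra.

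\begin{lemma}
\label{lem:orbits}
If $P$ has finitely many orbits on the nilpotent elements of $\mathfrak{p}$, then $e(\bn)=0$.
\end{lemma}

\begin{proof}
The scheme $Z_\bn$ is the quotient, by a free action of $P$, of the set of triples $(X,Y,v)$ with $X,Y\in\mathfrak{p}$ commuting and nilpotent and $v$ cyclic. For fixed $X$, the matrix $Y$ is a traceless element of the centralizer of $X$ in $\mathfrak{p}$, and this centralizer contains the identity. So the pairs $(X,Y)$ with $X$ in a given orbit form a set of dimension at most $\dim P-1$. Hence $\dim Z_\bn\leqslant n-1$. The curvilinear ideals give the reverse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
We check the hypothesis of Lemma~\ref{lem:orbits}. In case (2) take $\bn=(k,n)$ with $\min(k,n-k)\leqslant5$. Finiteness is then a theorem of Murray~\cite{Mu}; see also~\cite{BB}. In case (3) take $P=B$, which has finitely many orbits on $\fn$ for $n\leqslant5$ by Kashin~\cite{Ka}.

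In case (1) we may assume $n\geqslant3$, and we take $\bn=(n-2,n-1,n)$. The orbits are the isomorphism classes of a nilpotent operator $X$ together with invariant subspaces $L_1\subset L_2$ of dimensions $1$ and $2$. The centralizer of $X$ acts on $\ker X$ through a parabolic subgroup of $GL(\ker X)$. By the Bruhat decomposition there are finitely many classes with $XL_2=0$. Otherwise $L_2=\langle w,Xw\rangle$ and $L_1=\langle Xw\rangle$ for some vector $w$. There are finitely many classes of pairs $(X,w)$ with $X$ nilpotent~\cite{AH}.
\end{proof}

\begin{example}
Corollary~\ref{cor:chains} applies to every nonnegative convex sequence whose first $n-2$ entries follow a line, for instance those of a rational $q,t$-Catalan number. For $n=4$ this is every nonnegative convex sequence. Taking $\bn=(n)$, we also see that $f(a)$ is Schur positive in $q,t$ under any line, as conjectured by Bergeron and Mazin~\cite{BeM}. All finite cases of Lemma~\ref{lem:orbits} are classified in~\cite{BB}.
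\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exotic sheaves and proofs}
\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\widetilde{\CN}=GL_n\times_B\fn$ be the Springer resolution and $\CN_n=[\fn/B]=[\widetilde{\CN}/GL_n]$. Let $\CD_n$ be the bounded derived category of coherent sheaves on $\CN_n$. All its objects $A$ are perfect, so they have duals $A^\vee$. We write $\CO(\nu)$ for the line bundle of weight $z^\nu$. The Chevalley--Eilenberg complex shows that
\begin{equation}
\label{eq:weights}
\begin{split}
	&\RHom(\CO(\mu),\CO(\nu))=0\quad\text{unless $\mu-\nu$ is a sum of positive roots},\\
	&\RHom(\CO(\mu),\CO(\mu))=\CC.
\end{split}
\end{equation}
Subcategories generated by objects are understood to be thick triangulated subcategories. We write $A\equiv A'$ modulo such a subcategory if $A$ and $A'$ are isomorphic in the Verdier quotient.

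Sections~\ref{sec:braids}--\ref{sec:positive} are close to~\cite{Be,BMi,MR}. We include proofs because the argument depends on the precise conventions.

\subsection{Braid functors}
\label{sec:braids}

Let $\Gamma_i\subset\widetilde{\CN}\times\widetilde{\CN}$ be the reduced variety of pairs with the same operator $X$ whose flags differ at most in the $i$-th subspace. Let $T_i$ be the functor with kernel $\CO_{\Gamma_i}$. Let $\theta_i=\CO(e_i)\otimes-$ and $\theta^\nu=\prod\theta_i^{\nu_i}$.

\begin{theorem}[Riche~\cite{Ri}, Bezrukavnikov--Riche~{\cite[Sections 1.3 and 1.6]{BR}}]
The functors $T_1,\ldots,T_{n-1}$ are autoequivalences of $\CD_n$. Up to isomorphism they satisfy the braid relations, as well as
\[
	\theta_i=T_i\theta_{i+1}T_i,\qquad T_i\theta_j=\theta_jT_i\quad(j\neq i,i+1).
\]
\end{theorem}

For $w\in S_n$, let $T_w$ be the product of the $T_i$ along a reduced word. By the projection formula, $T_i$ commutes with $\theta_i\theta_{i+1}$ and with tensoring by representations of $GL_n$.

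\begin{lemma}
\label{lem:skein}
For each $A\in\CD_n$ there are an object $\Xi A$ and distinguished triangles
\[
	\Xi A\to T_iA\to A,\qquad A\to T_i^{-1}A\to\Xi A.
\]
Moreover $T_i\CO=\CO$.
\end{lemma}

\begin{proof}
Let $D\subset\widetilde{\CN}$ be the divisor where $X\colon\CL_i\to\CL_{i+1}$ vanishes. It is a $\mathbb{P}^1$-bundle, with fibers given by varying the $i$-th subspace. The variety $\Gamma_i$ is the union of the diagonal and of the variety $E$ of pairs in the same fiber of $D$. These two components meet in $D$.

The ideal of the diagonal in $\Gamma_i$ is the ideal of $D$ in $E$, namely $\Xi=(\CL_{i+1}\boxtimes\CL_i^{-1})|_E$. This gives the first triangle. Since $\Xi$ has degree $-1$ on the fibers, it also gives $T_i\CO=\CO$.

The ideal of $E$ in $\Gamma_i$ is the ideal $\CL_i\CL_{i+1}^{-1}$ of $D$ in the diagonal. The functor $T_i^{-1}=\theta_{i+1}T_i\theta_i^{-1}$ has kernel $\CO_{\Gamma_i}\otimes(\CL_{i+1}\boxtimes\CL_i^{-1})$. Restriction to $E$ therefore maps this kernel onto $\Xi$, and the subsheaf that restricts to zero is the structure sheaf of the diagonal. This gives the second triangle.
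\end{proof}

In particular,
\begin{equation}
\label{eq:T vs inverse}
	T_iA\equiv T_i^{-1}A\quad\text{modulo the subcategory generated by $A$}.
\end{equation}

\begin{lemma}
\label{lem:triangular}
Let $d=\nu_i-\nu_{i+1}$. Modulo the line bundles $\CO(\eta)$ with $\eta$ strictly inside the segment from $\nu$ to $s_i\nu$, we have
\[
	T_i^{-1}\CO(\nu)\equiv\CO(s_i\nu)\quad\text{if }d\geqslant0,\qquad T_i\CO(\nu)\equiv\CO(s_i\nu)\quad\text{if }d\leqslant0.
\]
For $|d|\leqslant1$ these are isomorphisms.
\end{lemma}

\begin{proof}
We use induction on $|d|$. For $d=0$ the claim follows from $T_i\CO=\CO$. For $d>0$ we have $T_i^{-1}\CO(\nu)=\theta_{i+1}T_i\CO(\nu-e_i)$, which equals $\CO(s_i\nu)$ if $d=1$. If $d\geqslant2$, apply~\eqref{eq:T vs inverse} and the induction hypothesis to $\CO(\nu-e_i)$. After twisting by $\theta_{i+1}$, the error terms have weights $\nu-j(e_i-e_{i+1})$ with $0<j<d$, as required.

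By induction and~\eqref{eq:T vs inverse}, the subcategory generated by the interior weights is stable under $T_i^{\pm1}$. So the case $d<0$ follows by applying $T_i$ to the statement for $s_i\nu$.
\end{proof}

\subsection{Alcove walks}

Put $\pi=T_{n-1}^{-1}\cdots T_1^{-1}\theta_1$. The relations give
\begin{equation}
\label{eq:pi}
	\theta_i=T_i\cdots T_{n-1}\,\pi\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad T_{j-1}\pi=\pi T_j\quad(2\leqslant j\leqslant n-1).
\end{equation}
A \defn{positive braid} is a product of the functors $T_1,\ldots,T_{n-1},\pi,\pi^{-1}$. We regard $u\in S_{n-1}$ as a permutation fixing $n$. We write $u'\in S_n$ for its shift, given by $u'(1)=1$ and $u'(k+1)=u(k)+1$.

\begin{lemma}
\label{lem:rotation}
Let $w\in S_n$ and $i=w(n)$, and let $\tilde w=ws_{n-1}\cdots s_1$, so that $\tilde w(1)=i$ and $\tilde w(k+1)=w(k)$. Then $T_w\pi=\theta_iT_{\tilde w}$.
\end{lemma}

\begin{proof}
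Write $w=s_i\cdots s_{n-1}u$ with $u\in S_{n-1}$. Then $\tilde w=s_{i-1}\cdots s_1u'$, and lengths add in both factorizations. By~\eqref{eq:pi},
\[
	T_w\pi=T_i\cdots T_{n-1}\pi T_{u'}=\theta_iT_{i-1}\cdots T_1T_{u'}.\qedhere
\]
\end{proof}

Call $p\in\mathbb{R}^n$ \defn{generic} if its coordinates have distinct fractional parts. Let $w_p\in S_n$ send $k$ to the index of the $k$-th smallest fractional part, and set
\[
	b(p)=\theta^{\lfloor p\rfloor}T_{w_p}.
\]

\begin{lemma}
\label{lem:walk}
If $p$ and $p'$ are generic and $p'-p$ is weakly decreasing, then $b(p)^{-1}b(p')$ is a positive braid.
\end{lemma}

\begin{proof}
Move $p$ and $p'$ slightly, without changing $b(p)$ and $b(p')$, so that the segment between them crosses the hyperplanes $p_i\in\ZZ$ and $p_i-p_j\in\ZZ$ one at a time. We follow $b$ along the segment.

When a coordinate passes an integer upwards, its fractional part changes from the largest to the smallest. By Lemma~\ref{lem:rotation}, $b$ is multiplied on the right by $\pi$. Passing downwards gives $\pi^{-1}$.

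A hyperplane $p_i-p_j=c$ with $i<j$ is crossed only if it separates the original two points. By hypothesis it is then crossed with $p_i-p_j$ increasing. Just before the crossing $w(k)=i$ and $w(k+1)=j$ for some $k$. After it, $w$ is replaced by the longer permutation $ws_k$. So $b$ is multiplied on the right by $T_k$.
\end{proof}

\subsection{Two dual collections}

For $\mu\in\ZZ^n$, let $\mu^+$ and $\mu^-$ be its weakly decreasing and weakly increasing rearrangements. Define the \defn{costandard} and \defn{standard} objects
\[
	\nabla_\mu=T_w^{-1}\CO(\mu^+)\quad\text{where }\mu_k=\mu^+_{w(k)},\qquad
	\Delta_\mu=T_w^{-1}\CO(\mu^-)\quad\text{where }\mu_k=\mu^-_{w(k)}.
\]
These do not depend on the choice of $w$, since $T_i\CO(\nu)=\CO(\nu)$ when $\nu_i=\nu_{i+1}$. Choosing $w$ with $w(i)<w(i+1)$, we find
\begin{equation}
\label{eq:recursion}
	T_i^{-1}\nabla_\mu=\nabla_{s_i\mu}\quad\text{if }\mu_i\geqslant\mu_{i+1},\qquad
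	T_i^{-1}\Delta_\mu=\Delta_{s_i\mu}\quad\text{if }\mu_i\leqslant\mu_{i+1}.
\end{equation}
Let $\Sigma_k$ be the set of $\mu\in\NN^n$ with sum $k$. Let $\CD_n^k$ be the subcategory generated by the $\CO(\mu)$ with $\mu\in\Sigma_k$. It is stable under all $T_i^{\pm1}$, by Lemma~\ref{lem:triangular} and~\eqref{eq:T vs inverse}.

\begin{proposition}
\label{prop:dual}
For $\mu,\nu\in\ZZ^n$, the complex $\RHom(\Delta_\mu,\nabla_\nu)$ is $\CC$ in degree zero if $\mu=\nu$, and it vanishes otherwise. Each of the families $\{\nabla_\mu\}_{\mu\in\Sigma_k}$ and $\{\Delta_\mu\}_{\mu\in\Sigma_k}$, suitably ordered, is an exceptional collection generating $\CD_n^k$.
\end{proposition}

\begin{proof}
Let $\|\mu\|$ be the Euclidean norm. The interior weights in Lemma~\ref{lem:triangular} have smaller norm than $\nu$. Hence the subcategory generated by the line bundles of norm less than a given number is stable under all $T_i^{\pm1}$. By~\eqref{eq:recursion} and Lemma~\ref{lem:triangular},
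\begin{equation}
\label{eq:nabla leading}
	\nabla_\mu\equiv\CO(\mu)\quad\text{modulo line bundles of smaller norm}.
\end{equation}

Adding a nonempty sum of positive roots to a dominant weight increases its norm. By~\eqref{eq:weights} and the stability just noted, it follows that
\begin{equation}
\label{eq:nabla orthogonal}
	\RHom(\CO(\kappa),\nabla_\mu)=0\qquad\text{if }\|\kappa\|<\|\mu\|.
\end{equation}
Next we claim that
\begin{equation}
\label{eq:delta orthogonal}
	\RHom(\Delta_\mu,\CO(\kappa))=\delta_{\mu\kappa}\,\CC\qquad\text{if }\|\kappa\|\leqslant\|\mu\|.
\end{equation}
For $\mu=\mu^-$ this follows from~\eqref{eq:weights} in the same way. In general we use induction on $\inv\mu=\#\{i<j\mid\mu_i>\mu_j\}$. Write $\mu=s_i\nu$ with $\nu_i<\nu_{i+1}$. Then
\[
	\RHom(\Delta_\mu,\CO(\kappa))=\RHom(\Delta_\nu,T_i\CO(\kappa)).
\]
We have $T_i\CO(\kappa)\equiv\CO(s_i\kappa)$ modulo line bundles of smaller norm and, only in case $\kappa_i>\kappa_{i+1}$, the line bundle $\CO(\kappa)$. In that case $\kappa\neq\nu$. So $\RHom(\Delta_\nu,-)$ kills all error terms, and the right side is $\RHom(\Delta_\nu,\CO(s_i\kappa))=\delta_{\mu\kappa}\CC$. This proves~\eqref{eq:delta orthogonal}.

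The first assertion follows from~\eqref{eq:nabla leading} and~\eqref{eq:delta orthogonal} when $\|\nu\|\leqslant\|\mu\|$. It follows from~\eqref{eq:nabla orthogonal} when $\|\nu\|>\|\mu\|$.

Define the level of $\mu$ to be the pair $(\|\mu\|,\inv\mu)$, and compare levels lexicographically. For $\mu\in\Sigma_k$ we have $\nabla_\mu\equiv\CO(\mu)\equiv\Delta_\mu$ modulo the line bundles with weights in $\Sigma_k$ of smaller level. For $\nabla_\mu$ this is the argument for~\eqref{eq:nabla leading}. For $\Delta_\mu$ it follows by induction from~\eqref{eq:recursion}, Lemma~\ref{lem:triangular} and~\eqref{eq:T vs inverse}, since $s_i$ changes $\inv$ by at most one.

Choose a total order $\prec$ on $\Sigma_k$ refining the level. Then the objects $\CO(\kappa)$, or $\nabla_\kappa$, or $\Delta_\kappa$, with $\kappa\prec\mu$ generate the same subcategory. By the first assertion, this subcategory is killed by $\RHom(-,\nabla_\mu)$ and by $\RHom(\Delta_\mu,-)$. Finally, $\nabla_\mu$ and $\Delta_\mu$ are images of line bundles under equivalences, so their derived endomorphisms are $\CC$.
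\end{proof}

\subsection{Positive braids}
\label{sec:positive}

Let $\CP$ be the smallest class of objects of $\CD_n$ that is closed under extensions and contains $\nabla_\mu[j]$ for all $\mu\in\ZZ^n$ and $j\geqslant0$.

\begin{proposition}
\label{prop:positive}
Let $\beta$ be a positive braid and $W$ any rational representation of $GL_n$. Then
\[
	\Hom(\Delta_\mu,W\otimes\beta\nabla_\nu[i])=0\qquad\text{for all $\mu,\nu\in\ZZ^n$ and $i>0$}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dual}, $\Hom(\Delta_\mu,A[i])=0$ for $A\in\CP$ and $i>0$. Every irreducible representation is a summand of a tensor product of copies of $V$ and $V^*$. So it suffices to show that $\CP$ is stable under $T_i$, $\pi^{\pm1}$, $V\otimes-$ and $V^*\otimes-$.

If $\mu_i\leqslant\mu_{i+1}$, then $T_i\nabla_\mu=\nabla_{s_i\mu}$ by~\eqref{eq:recursion}. Otherwise Lemma~\ref{lem:skein} shows that $T_i\nabla_\mu$ is an iterated extension of $T_i^{-1}\nabla_\mu=\nabla_{s_i\mu}$, $\nabla_\mu[1]$ and $\nabla_\mu$. So $T_i$ preserves $\CP$.

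Next write $\nabla_\mu=T_{\tilde w}^{-1}\CO(\mu^+)$. We may choose $\tilde w$ so that $i=\tilde w(1)$ is the first index with $\mu_i^+=\mu_1$. Then $\mu^++e_i$ is dominant, and Lemma~\ref{lem:rotation} gives
\[
	\pi\nabla_\mu=T_w^{-1}\CO(\mu^++e_i)=\nabla_{(\mu_2,\ldots,\mu_n,\mu_1+1)}.
\]
So $\pi$ permutes the costandard objects. Therefore all positive braids preserve $\CP$.

Finally, $\nabla_\mu=\gamma\,\CO$ with $\gamma=T_w^{-1}\theta^{\mu^+}T_w$. This braid is positive by Lemma~\ref{lem:walk}, applied to a point $p\in(0,1)^n$ with $w_p=w$ and to $p'=p+\mu^+$. Hence $V\otimes\nabla_\mu=\gamma(V\otimes\CO)$, and likewise for $V^*$. The bundles $V\otimes\CO$ and $V^*\otimes\CO$ are filtered by the $\CO(\pm e_i)$. These equal $\nabla_{\pm e_i}$ by the case $d=1$ of Lemma~\ref{lem:triangular}, so they lie in $\CP$.
\end{proof}

\subsection{The Cauchy kernel}

In this subsection the rank is $m$. Let $\mathfrak{b}$ be the space of all lower triangular $m\times m$ matrices, and let $B'$ be a second copy of $B=B_m$, with characters $z'_k$. The group $B\times B'$ acts on triples $(X,X',Y)\in\fn\times\fn\times\mathfrak{b}$ by
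\[
	(b,b')\cdot(X,X',Y)=(bXb^{-1},\,b'X'b'^{-1},\,b'Yb^{-1}).
\]
Let
\[
	R=R_m=\CC[\fn\times\fn\times\mathfrak{b}]\otimes\Lambda^\bullet\fn^*
\]
be the Koszul complex of the equation $X'Y-YX=0$, which takes values in $\fn$. Its part of degree $k$ in $Y$ is a finite complex $\mathcal{C}_k$ of vector bundles on $\CN_m\times\CN_m$. The coordinate $Y_{ij}$ and the Koszul generator $\eta_{ij}$ have weight $z_j/z'_i$. So $\mathcal{C}_k$ is built from the line bundles $\CO(\mu)\boxtimes\CO(-\nu)$ with $\mu,\nu\in\Sigma_k$.

\begin{lemma}
\label{lem:localize}
For $\nu\in\NN^m$, the map
\[
	R\Gamma(B',R\otimes z'^\nu)\longrightarrow R\Gamma(B',R[\det Y^{-1}]\otimes z'^\nu)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $H\subset B'$ be the normal subgroup of matrices that differ from the identity only in the last row, so that $B'/H=B'_{m-1}$. Let $\overline{R}\subset R$ be the subalgebra generated by all entries of $X$ and by the first $m-1$ rows of $X'$, $Y$ and $\eta$. It is a subcomplex on which $H$ acts trivially, and it equals $R_{m-1}$ tensored with the polynomials in the last row of $X$.

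The Chevalley--Eilenberg complex of $H$ has the following generators over $\overline{R}$: the $X'_{mj}$ and the Lie algebra cochains, of weights $z'_j/z'_m$ with $j<m$, and the $Y_{mj}$ and $\eta_{mj}$, of weights $z_j/z'_m$. Hence $R\Gamma(H,R\otimes z'^\nu)$ is the free $\overline{R}$-module on the monomials of degree $\nu_m$ in these generators. Filter it first by the cohomological degree of the monomials and then by their weights. This is a finite $B'_{m-1}$-equivariant filtration. Its quotients are shifts of $\overline{R}\otimes z'^{\kappa}$ with $\kappa\in\NN^{m-1}$. By induction, inverting $Y_{11},\ldots,Y_{m-1,m-1}$ does not change $R\Gamma(B',R\otimes z'^\nu)$.

Once these entries are invertible, $Y$ can be written uniquely as $b'\cdot\operatorname{diag}(1,\ldots,1,c)$ with $b'_{mm}=1$. So we may set $Y=\operatorname{diag}(1,\ldots,1,c)$ and replace $B'$ by its last diagonal factor $\mathbb{G}_m$. The equations become $X'_{ij}=X_{ij}$ for $i<m$ and $X'_{mj}=cX_{mj}$. They form a regular sequence which eliminates $X'$. What remains is the space of $\mathbb{G}_m$-invariants in $\CC[\fn][c]\otimes z_m'^{\nu_m}$, where $c$ has weight $1/z'_m$. Since $\nu_m\geqslant0$, this space is $\CC[\fn]\,c^{\nu_m}$ whether or not $c$ is inverted.
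\end{proof}

The next proposition is the analogue for sheaves of the Cauchy identity in~\cite{BHMPS}.

\begin{proposition}
\label{prop:cauchy}
Let $u\in S_m$. Then $\mathcal{C}_k$ is an iterated extension of the objects
\[
	T_u\nabla_\mu\boxtimes(T_u\Delta_\mu)^\vee,\qquad\mu\in\Sigma_k,
\]
each occurring once and without shift.
\end{proposition}

\begin{proof}
Where $Y$ is invertible, $R$ resolves the functions on the variety $X'=YXY^{-1}$. The quotient of this variety by $B\times B'$ is $\CN_m$, mapping diagonally to $\CN_m\times\CN_m$. Restriction to this open set therefore gives a natural map
\begin{equation}
\label{eq:reproducing}
	\RHom(A\boxtimes A'^\vee,\mathcal{C}_k)\longrightarrow\RHom(A,A'),\qquad A,A'\in\CD_m^k.
\end{equation}
By considering central characters, the left side is unchanged if $\mathcal{C}_k$ is replaced by all of $R$. So Lemma~\ref{lem:localize} shows that~\eqref{eq:reproducing} is an isomorphism for the generating line bundles. It is then an isomorphism for all $A$ and $A'$.

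Put $E_{\mu\nu}=T_u\nabla_\mu\boxtimes(T_u\Delta_\nu)^\vee$ for $\mu,\nu\in\Sigma_k$. By Proposition~\ref{prop:dual} and the K\"unneth formula, these objects form an exceptional collection in a lexicographic order. The subcategory they generate contains $\mathcal{C}_k$. Hence $\mathcal{C}_k$ is an iterated extension of objects $U_{\mu\nu}\otimes E_{\mu\nu}$, one for each pair $(\mu,\nu)$, where the $U_{\mu\nu}$ are graded vector spaces.

Now apply $\RHom(T_u\Delta_\mu\boxtimes(T_u\nabla_\nu)^\vee,-)$. By Proposition~\ref{prop:dual}, this functor sends $E_{\mu\nu}$ to $\CC$ and kills the other members of the collection. Together with~\eqref{eq:reproducing}, this gives
\[
	U_{\mu\nu}=\RHom(T_u\Delta_\mu,T_u\nabla_\nu)=\delta_{\mu\nu}\,\CC.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}
\label{sec:proof vanishing}

We now take $m=n-1$.

\begin{proposition}
\label{prop:filtration}
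Let $a\in\ZZ^n$ and $u\in S_{n-1}$, and put $\beta=T_{u'}^{-1}\theta^aT_uT_{n-1}\cdots T_1$. The part of $R\Gamma(B,K\otimes z^a\otimes W)$ of degree $k$ in $Y$ is an iterated extension of the complexes
\[
	\RHom\big(\Delta_{(0,\mu)},\ \Sym V^*\otimes W\otimes\beta\,\nabla_{(0,\mu)}\big),
\]
where $\mu$ runs over the vectors in $\NN^{n-1}$ with sum $k$.
\end{proposition}

\begin{proof}
Let $\sigma,\sigma'\colon\CN_n\to\CN_{n-1}$ send $(V,X)$ to the quotient $V/F_{n-1}$ and to the subspace $F_1$, with their induced flags and operators. A strictly lower triangular matrix $Y$ is the same as a map $V/F_{n-1}\to F_1$ compatible with the flags. Under this identification $[X,Y]$ becomes $X|_{F_1}Y-YX|_{V/F_{n-1}}$, and $[\fn_n,\fn_n]$ becomes $\fn_{n-1}$. So the part of $K$ of degree $k$ in $Y$ is
\[
	(\sigma,\sigma')^*\mathcal{C}_k\otimes\Sym V^*.
\]

The maps $\sigma$ and $\sigma'$ are smooth. For $i\leqslant n-2$, the correspondence defining $T_i$ in rank $n-1$ pulls back under $\sigma$ to the one defining $T_i$ in rank $n$. Under $\sigma'$ it pulls back to the one defining $T_{i+1}$. Flat base change gives $\sigma^*T_i=T_i\sigma^*$ and $\sigma'^*T_i=T_{i+1}\sigma'^*$. For $\mu\in\NN^{n-1}$, the weight $(\mu^+,0)$ is weakly decreasing and $(0,\mu^-)$ is weakly increasing. Therefore
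\[
	\sigma^*T_u\nabla_\mu=T_u\nabla_{(\mu,0)},\qquad\sigma'^*T_u\Delta_\mu=T_{u'}\Delta_{(0,\mu)}.
\]
By Proposition~\ref{prop:cauchy}, our complex is an iterated extension of the complexes
\begin{equation}
\label{eq:pieces}
	\RHom\big(T_{u'}\Delta_{(0,\mu)},\ \Sym V^*\otimes W\otimes\theta^aT_u\nabla_{(\mu,0)}\big).
\end{equation}
It remains to note that $\nabla_{(\mu,0)}=T_{n-1}\cdots T_1\nabla_{(0,\mu)}$, by~\eqref{eq:recursion}.
\end{proof}

\begin{remark}
In the Grothendieck group $\ZZ[z_1^{\pm1},\ldots,z_n^{\pm1}]$ of $\CD_n$, the functor $T_i$ acts as $s_i$ and $\nabla_\mu$ has class $z^\mu$. Let $\nu=u\mu$. For $a\in\NN^n$ and trivial $W$, the Euler characteristic of~\eqref{eq:pieces} is then the coefficient of $z^{(0,\nu)}$ in $z^{a+(\nu,0)}\prod_i(1-z_i^{-1})^{-1}$. This is $1$ if $\lambda(a)-\nu$ is a partition and $0$ otherwise. So the filtration lifts the sum~\eqref{eq:t=1} over subdiagrams, with the roles of $q$ and $t$ exchanged.
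\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $g$ be convex with $\lambda_i=\lfloor g(i)\rfloor$. After adding $\epsilon i^2$ for a small $\epsilon>0$, we may assume that the numbers $g(i)$ have distinct nonzero fractional parts. Put $x_i=-g(i)$ for $1\leqslant i\leqslant n-1$. Put $x_n=-1$, which is less than $-g(n)$, and let $x_0$ be a very negative integer. Then the differences $x_i-x_{i-1}$ are weakly decreasing, and
\[
	a_i=\lfloor x_i\rfloor-\lfloor x_{i-1}\rfloor\qquad\text{for }i\geqslant2.
\]
Since $\HH^\bullet(a;W)$ does not depend on $a_1$, we may define $a_1\geqslant0$ by the same formula.

The points $p=(x_0,\ldots,x_{n-1})$ and $p'=(x_1,\ldots,x_n)$ are generic, and $p'-p$ is weakly decreasing. Let $u\in S_{n-1}$ sort the fractional parts of $x_1,\ldots,x_{n-1}$. As $x_0$ and $x_n$ are integers, we have $w_p=u'$ and $w_{p'}=us_{n-1}\cdots s_1$. Lengths add in the last product. Hence
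\[
	b(p)^{-1}b(p')=T_{u'}^{-1}\theta^aT_uT_{n-1}\cdots T_1=\beta,
\]
and this braid is positive by Lemma~\ref{lem:walk}. By Proposition~\ref{prop:positive}, none of the complexes in Proposition~\ref{prop:filtration} has cohomology in positive degrees. So $H^i(B,K\otimes z^a\otimes W)=0$ for $i>0$. Proposition~\ref{prop:comparison} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}
\label{sec:proof range}

We deduce the theorem from Theorem~\ref{thm:vanishing} by Grothendieck duality. Write $\mathbb{D}$ for the duality functor and $d=\dim Z_\bn$.

On $M_n$, evaluation at $v$ presents $\CV_k$ as a quotient of the trivial bundle with fiber $\CC\langle x,y\rangle/(x,y)^n$. Taking $k=n_1,\ldots,n_r$ gives a morphism $\rho\colon M_n\to\mathbb{G}$ to a product of Grassmannians. The ample Pl\"ucker bundle $\CO_{\mathbb{G}}(1)$ pulls back to $\prod_j\det\CV_{n_j}=\CL^h$. The bundle $\mathcal{W}$ is also pulled back from $\mathbb{G}$. Every chain of ideals supported at the origin can be refined to a full flag, so $\rho$ maps $\FHilb^n(\CC^2,0)$ onto $Z_\bn\subset\mathbb{G}$.

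The canonical bundle of $M_n$ is $\det\fn^*\otimes\det V^*$. The bundle $[\fn,\fn]$ has rank $\dim M_n-(n-1)$, and $\det(\fn/[\fn,\fn])=z_n/z_1$. Self-duality of the Koszul complex therefore gives
\[
	\mathbb{D}(\Ovir\otimes\CL^{\kappa-a})=\Ovir\otimes\CL^a[n-1],\qquad\kappa=e_1-e_n-(1,\ldots,1).
\]
Put $\mathcal{F}=R\rho_*(\Ovir\otimes\CL^a)$ and $\mathcal{G}=R\rho_*(\Ovir\otimes\CL^{\kappa-a})$. Their cohomology sheaves are supported on $Z_\bn$, and
\begin{equation}
\label{eq:duality}
	\mathcal{F}=(\mathbb{D}\mathcal{G})[1-n].
\end{equation}

\begin{lemma}
\label{lem:dual convex}
If $a$ is linear on the blocks of $\bn$, then $\kappa-a+Nh$ is convex and nonnegative for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Nonnegativity is clear, because all $h_i\geqslant 1$. Let $\psi(i)=\sum_j\max(n_j-i,0)$. The tail sums of $\kappa-a+Nh$ are
\[
	\lambda'_i=-\lambda_i-1-(n-i)+N\psi(i)\quad(1\leqslant i<n),\qquad\lambda'_n=0.
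\]
After adding a small constant to each $\ell_j$, we have $\lfloor-\ell_j(i)\rfloor=-\lambda_i-1$ on the interval $\max(n_{j-1},1)\leqslant i\leqslant n_j$. For $i<n$, let $g_0(i)$ be the largest of the values $-\ell_j(i)$ over the intervals containing $i$. Let $g_0(n)=0$, which exceeds $-\ell_r(n)$.

On each interval, $g_0$ is an affine function with its endpoints possibly raised, so it is convex there. The function $\psi$ is affine on each interval and has second difference $1$ at $n_1,\ldots,n_{r-1}$. Hence $g_0(i)-(n-i)+N\psi(i)$ is convex for large $N$. Its floor is $\lambda'_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For large $N$, Serre's theorems show that $\mathcal{H}^i(\mathcal{G})(N)$ is globally generated and that
\[
	H^0\big(\mathbb{G},\mathcal{H}^i(\mathcal{G})(N)\big)=H^i(\mathbb{G},\mathcal{G}(N))=\HH^i(\kappa-a+Nh).
\]
By Lemma~\ref{lem:dual convex} and Theorem~\ref{thm:vanishing}, we get $\mathcal{H}^i(\mathcal{G})=0$ for $i>0$.

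The dual of a coherent sheaf with support of dimension at most $d$ lies in degrees $\geqslant-d$. Its cohomology in degree $-d$ is nonzero exactly when the support has dimension $d$. Consequently $\mathbb{D}\mathcal{G}$ lies in degrees $\geqslant-d$, and
\[
	\mathcal{H}^{-d}(\mathbb{D}\mathcal{G})=\mathcal{H}^{-d}(\mathbb{D}\,\mathcal{H}^0\mathcal{G}).
\]
By~\eqref{eq:duality}, $\mathcal{F}$ lies in degrees $\geqslant n-1-d=-e(\bn)$. Since $\HH^i(a;W)=H^i(\mathbb{G},\mathcal{F}\otimes\mathcal{W})$, the first assertion follows.

For the second assertion take $a=0$. We claim that the support of $\mathcal{H}^0(\mathcal{G})$ is all of $Z_\bn$. As $\CL_1$ is trivial, $\CL^\kappa=\CL_n^{-1}\otimes\det\CV_n^*$. This is a quotient of $\CV_n^*\otimes\det\CV_n^*=\rho^*\mathcal{U}$ for a vector bundle $\mathcal{U}$ on $\mathbb{G}$. For each point $y\in\FHilb^n(\CC^2,0)$, the composite
\[
	\rho^*\mathcal{U}\longrightarrow\Ovir\otimes\CL^\kappa\longrightarrow\CL^\kappa|_y
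\]
is surjective. By adjunction we obtain maps $\mathcal{U}\to\mathcal{G}\to\CC_{\rho(y)}$ with nonzero composite. So $\rho(y)$ lies in the support of $\mathcal{H}^0(\mathcal{G})$, which proves the claim.

It follows that $\mathcal{H}^{-e(\bn)}(\mathcal{F})=\mathcal{H}^{-d}(\mathbb{D}\mathcal{G})$ is nonzero. Applying Serre's theorems once more, we get
\[
	\HH^{-e(\bn)}(Nh)=H^0\big(\mathbb{G},\mathcal{H}^{-e(\bn)}(\mathcal{F})(N)\big)\neq0
\]
for all large $N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BHMPS23}

\bibitem[AH08]{AH} P. Achar and A. Henderson, \emph{Orbit closures in the enhanced nilpotent cone}, Adv. Math. \textbf{219} (2008), 27--62.

\bibitem[BeM23]{BeM} F. Bergeron and M. Mazin, \emph{Combinatorics of triangular partitions}, Enumer. Comb. Appl. \textbf{3} (2023).

\bibitem[Bez06]{Be} R. Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and $t$-structures on derived categories of coherent sheaves}, Invent. Math. \textbf{166} (2006), 327--357.

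\bibitem[BM13]{BMi} R. Bezrukavnikov and I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. \textbf{178} (2013), 835--919.

\bibitem[BR12]{BR} R. Bezrukavnikov and S. Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 535--599.

\bibitem[BHMPS23]{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi \textbf{11} (2023), e5.

\bibitem[BB19]{BB} M. Boos and M. Bulois, \emph{Parabolic conjugation and commuting varieties}, Transform. Groups \textbf{24} (2019), 951--986.

\bibitem[BE16]{BE} M. Bulois and L. Evain, \emph{Nested punctual Hilbert schemes and commuting varieties of parabolic subalgebras}, J. Lie Theory \textbf{26} (2016), 497--533.

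\bibitem[CGHM24]{CGHM} C. Caprau, N. Gonz\'alez, M. Hogancamp and M. Mazin, \emph{Khovanov--Rozansky homology of Coxeter knots and Schr\"oder polynomials for paths under any line}, arXiv:2407.18123.

\bibitem[FKMO23]{FKMO} E. Feigin, A. Khoroshkin, I. Makedonskyi and D. Orr, \emph{Peter--Weyl theorem for Iwahori groups and highest weight categories}, preprint (2023).

\bibitem[GL23]{GL} P. Galashin and T. Lam, \emph{Monotone links in DAHA and EHA}, arXiv:2307.16794.

\bibitem[GH96]{GH} A. Garsia and M. Haiman, \emph{A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion}, J. Algebraic Combin. \textbf{5} (1996), 191--244.

\bibitem[GHSR20]{GHSR} E. Gorsky, G. Hawkes, A. Schilling and J. Rainbolt, \emph{Generalized $q,t$-Catalan numbers}, Algebr. Comb. \textbf{3} (2020), 855--886.

\bibitem[GN15]{GN} E. Gorsky and A. Negu\c{t}, \emph{Refined knot invariants and Hilbert schemes}, J. Math. Pures Appl. \textbf{104} (2015), 403--435.

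\bibitem[GNR21]{GNR} E. Gorsky, A. Negu\c{t} and J. Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology}, Adv. Math. \textbf{378} (2021), 107542.

\bibitem[Hai02]{Ha} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem[Kas90]{Ka} V. V. Kashin, \emph{Orbits of adjoint and coadjoint actions of Borel subgroups of a semisimple algebraic group} (Russian), Problems in group theory and homological algebra, Yaroslavl' (1990), 141--158.

\bibitem[Ma24]{Ma} X. Ma, \emph{Rational Cherednik algebras and torus knot invariants}, preprint (2024).

\bibitem[MR16]{MR} C. Mautner and S. Riche, \emph{On the exotic $t$-structure in positive characteristic}, Int. Math. Res. Not. (2016), 5727--5774.

\bibitem[Mur00]{Mu} S. Murray, \emph{Conjugacy classes in maximal parabolic subgroups of general linear groups}, J. Algebra \textbf{233} (2000), 135--155.

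\bibitem[OR17]{OR} A. Oblomkov and L. Rozansky, \emph{HOMFLYPT homology of Coxeter links}, arXiv:1706.00124.

\bibitem[Ric08]{Ri} S. Riche, \emph{Geometric braid group action on derived categories of coherent sheaves}, with a joint appendix with R. Bezrukavnikov, Represent. Theory \textbf{12} (2008), 131--169.

\bibitem[Tur23]{Tu1} J. Turner, \emph{Affine Springer fibers and generalized Haiman ideals}, with an appendix by E. Gorsky and J. Turner, arXiv:2310.07215.

\bibitem[Tur24]{Tu2} J. Turner, \emph{Triply graded link homology for Coxeter braids on 4 strands}, arXiv:2410.03068.

\end{thebibliography}

\end{document}
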